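# A closed-form law for the fragility of superposition states under the Loschmidt echo

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a harmonic oscillator whose environment is one two-level system. For this model, Bendersky, Zangara and Pastawski found numerically that the fragility of a cat state grows exponentially with the energy separation of its components. We derive the Loschmidt echo and the fragility in closed form in the semiclassical limit, with an error bound. The result holds for any Landau-Zener probability and any number of components, and it includes the interference between repeated passages through the avoided crossing. The fragility is proportional to the variance of the components' echo amplitudes, which are given by Legendre polynomials. Exponential growth is only an intermediate-range approximation to this law. For long observation times, and unless the passages are nearly adiabatic, the fragility *decreases* with the energy separation.

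## I. Introduction

How long a superposition survives depends on how well its environment can tell the components apart [1]. The Loschmidt echo (LE), the fidelity recovered after an imperfect time reversal, makes this question quantitative [2]. In chaotic systems it has been used to compare the sensitivity of localized and extended states [3].

Bendersky, Zangara and Pastawski [4] made such a comparison for a harmonic oscillator (HO) coupled to a single two-level system (TLS). They defined the fragility $\Delta\bar M$ as the difference between the time-averaged echoes of an incoherent and a coherent superposition of two wave packets. They fitted their simulations by an exponential in the energy separation $\Delta E$. Landau-Zener (LZ) theory described the first oscillation. Later times were fitted by a Gaussian, with a time scale about one third of the Markovian estimate.

The obstacle to a derivation is that packets split at one crossing meet again at later ones. The model is the quantum Rabi model, whose description as a curve crossing is well known [5]. Repeated passages are understood for a classical drive [6], which is recovered at weak coupling and large field amplitude [7]. Here, however, a spin flip changes the oscillator's orbit. Hagedorn and Joye [8] propagated a wave packet rigorously through one avoided crossing, in the scaling used below. The surface-hopping theorem of Fermanian Kammerer and Lasser [9] allows more general states, but it assumes one passage and excludes simultaneous arrivals on both surfaces.

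Here we control these recombinations, including their phases, and obtain the fragility without fitted parameters. We borrow the matching of inner and outer solutions from Ref. [8], and the idea that successive LZ transitions form a quantum walk from Oka *et al.* [10]. Legendre formulas for the return amplitudes of such walks, and their asymptotics, are also known [11]. What is new is the controlled reduction of this model to a walk and the fragility law that follows.

Sections II–IV set up the model, the states and the echo. Section V A gives the echo amplitudes and Sec. V B the fragility. We conclude in Sec. VI. The proofs are in the Appendices.

## II. The spin-boson model

We set $\hbar=m=\omega_0=1$, drop the zero-point energy, and measure the coordinate $x$ from the crossing of the two parabolas. The symmetric model of Ref. [4] is

$$
H=\begin{pmatrix}H_+&V\\ V&H_-\end{pmatrix},\qquad H_\pm=\tfrac12\left[p^2+(x\pm\ell)^2-1\right]. \tag{1}
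$$

The signs $\pm$ stand for $\uparrow,\downarrow$, and $H_+$ is the unperturbed HO. In the notation of Ref. [4], $V=V_{\uparrow\downarrow}$ and $\ell=V_g/\sqrt2$. The crossing energy is $E_C=\ell^2/2$.

Two exact properties will be used. First, $e^{-2\pi iH_\pm}=1$. Second, $H$ commutes with the involution $R$ that flips the spin and reflects $x$.

The semiclassical limit is $\ell\to\infty$, with $V/\ell>0$ and all ratios $E/E_C$ fixed. It realizes the conditions $V_g,V_{\uparrow\downarrow}\gg\hbar\omega_0$ of Ref. [4] at a fixed LZ probability.

## III. Initial states

The spin starts in $|+\rangle$. A coherent state $|\alpha\rangle$ with $\alpha=\sqrt E\,e^{-i\eta}$ has the unperturbed trajectory

$$
X(s)=\sqrt{2E}\cos s-\ell,\qquad s=t+\eta. \tag{2}
$$

If $E>E_C$, it reaches the crossing at $s=\pm\theta$ (mod $2\pi$), where $\cos\theta=\sqrt{E_C/E}$. Its speed there is $p_*=\ell\tan\theta$. The orbit consists of a *short arc* of duration $2\theta$ and a *long arc* of duration $2\pi-2\theta$. The LZ probability of keeping the spin is

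$$
P=e^{-2\pi\kappa}\equiv\cos^2\gamma,\qquad \kappa=\frac{V^2}{2\ell p_*}=\frac{V^2}{4\sqrt{E_C(E-E_C)}}, \tag{3}
$$

with $0<\gamma<\pi/2$.

We superpose $d$ such states, with distinct fixed values of $\alpha_r/\ell$. We assume that $E_r\ne E_C$ and that no packet starts at the crossing. The cat state is the normalized sum $\sum_r|\alpha_r\rangle$.

In the incoherent superposition, each coefficient is a sum of many random phases, and hence an independent complex Gaussian. As in Ref. [4], the mean fourth power of the norm is set to one. That work treats $d=2$ with $\alpha_1>0>\alpha_2$, and writes $\bar E=(E_1+E_2)/2$ and $\Delta E=|E_1-E_2|$.

## IV. Loschmidt echo

After tracing out the TLS, the echo of an oscillator state $\psi$ is

$$
M(t)=\sum_{\sigma=\pm}|\langle\psi|K_\sigma(t)|\psi\rangle|^2,\qquad K_\sigma(t)=e^{iH_+t}\langle\sigma|e^{-iHt}|+\rangle. \tag{4}
$$

Let $K_\sigma^{r'r}=\langle\alpha_{r'}|K_\sigma|\alpha_r\rangle$. Up to exponentially small overlaps between the components,

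$$
M_{cat}=\frac1{d^2}\sum_\sigma\Big|\sum_{r,r'}K_\sigma^{r'r}\Big|^2,\qquad
M_{inc}=\frac1{d(d+1)}\sum_\sigma\Big[\Big|\sum_rK_\sigma^{rr}\Big|^2+\sum_{r,r'}|K_\sigma^{r'r}|^2\Big]. \tag{5}
$$

The second expression follows from Wick's theorem. It is the standard average fidelity over a subspace [12], and for $d=2$ it is the formula in the Appendix of Ref. [4].

We write $M_{naive}$ for the mean of the $d$ single-packet echoes. The fragility is $\Delta\bar M=|\bar M_{inc}-\bar M_{cat}|$, where $\bar M=T^{-1}\int_0^TM\,dt$.

## V. Results

### A. The Landau-Zener walk

For $E>E_C$, let $n(t)$ be the number of crossings of the unperturbed trajectory up to time $t$. Define the echo amplitude

$$
A(t)=u_{n(t)}\,e^{-i\kappa[\Lambda(t+\eta)-\Lambda(\eta)]},\qquad
\Lambda(s)=\ln\left|\frac{\sin\frac{\theta+s}2}{\sin\frac{\theta-s}2}\right|. \tag{6}
$$

Here $u_0=1$ and, with $L_m$ the Legendre polynomials,

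$$
u_{2m+1}=\sqrt P\,L_m(2P-1),\qquad u_{2m}=\tfrac12\left[L_m(2P-1)+L_{m-1}(2P-1)\right]. \tag{7}
$$

The phase in Eq. (6) is the accumulated second-order level shift, since $\kappa\Lambda'=V^2/(2\ell X)$. For $E<E_C$ there are no crossings, and we set

$$
A(t)=\exp\left[-i\int_\eta^{t+\eta}\frac{V^2\,ds}{2\ell X(s)}\right].
$$

Spin flips delay a packet by multiples of $2\theta$, so a delayed packet can fall on an unperturbed one by accident. We measure the distance from such *resonances* by

$$
D=\min\left|\alpha_re^{2ik\theta_r}-\alpha_{r'}\right|. \tag{8}
$$

The minimum runs over $r$, $r'$ and even $k$ with $|k|\le1+T/(2\theta_r)$, omitting $(r',k)=(r,0)$. Only $k=0$ is used if $E_r<E_C$.

**Theorem.** *Let $T\ge1$ and $\varepsilon=T^4\ell^{-1/4}+T^2/D$. For all $t\in[0,T]$ outside a set of measure $O(T^2\ell^{-3/4})$,*

$$
K_\sigma^{r'r}(t)=\delta_{\sigma,+}\,\delta_{r,r'}\,A_r(t)+O(\varepsilon). \tag{9}
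$$

*The constants depend only on $d$, $V/\ell$ and the $\alpha_r/\ell$.*

The proof is in Appendix A. Suppose that the energies are distinct, or that $d=2$ and $\alpha_2=-\alpha_1$. If the $\theta_r/\pi$ are irrational, $D$ is a positive multiple of $\ell$, so $\varepsilon\to0$ for every fixed $T$. For almost all angles, the Borel–Cantelli lemma gives $|\sin k\theta_r|\ge c/k^2$ for $k\neq0$. Then $\varepsilon=O(T^4\ell^{-1/4})$, and the number of passages may grow as a power of $\ell$.

The echo of a single packet is therefore a staircase with plateaus

$$
u_n^2=1,\quad P,\quad P^2,\quad P(2P-1)^2,\quad P^2(3P-2)^2,\quad\dots \tag{10}
$$

The Markovian value $P^n$ is correct for two passages. It fails at the third, where two branches first recombine. This is where Ref. [4] saw it fail, and where the first revival appeared.

For weak passages, meaning $\gamma\to0$ with $\gamma t$ bounded, Appendix B gives

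$$
u_{n(t)}^2=J_0^2(\gamma t/\pi)+O(\gamma). \tag{11}
$$

Matching the curvature at $t=0$ to $\exp(-t^2/2\tau_G^2)$ gives $\tau_G=\pi/\gamma$. The Markovian time of Ref. [4] is $\tau_\phi=\pi/|\ln P|$, so

$$
\tau_G/\tau_\phi=|\ln P|/\gamma\simeq\sqrt{1-P}. \tag{12}
$$

For its parameters $E=200$, $E_C=25$ and $V=2$, we have $|\ln P|=0.095$ and $\gamma=0.306$. The ratio is $0.31$, against the reported $1/3$. It varies only as $(E-E_C)^{-1/4}$, which explains why it appeared constant.

The Gaussian does not persist. At fixed $\gamma$ and large $n$,

$$
u_n=\sqrt{\frac{2\cot\gamma}{\pi n}}\,\cos\left(n\gamma-\frac\pi4\right)+O(n^{-3/2}), \tag{13}
$$

so the echo has an oscillating $1/t$ tail.

### B. The fragility law

Let $\langle\cdot\rangle$ denote the average over the $d$ components. Inserting Eq. (9) into Eq. (5) gives, up to $O(\varepsilon)$,

$$
M_{cat}=|\langle A\rangle|^2,\qquad M_{naive}=\langle|A|^2\rangle,\qquad M_{inc}=\frac{d\,M_{cat}+M_{naive}}{d+1}. \tag{14}
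$$

Thus $M_{cat}\le M_{inc}\le M_{naive}$ in the limit. The echoes are bounded, so the excluded times contribute only $O(T\ell^{-3/4})$ to a time average. We obtain our main result:

$$
\boxed{\ \Delta\bar M=F+O(\varepsilon),\qquad F=\frac1{(d+1)T}\int_0^T\left\langle\,|A-\langle A\rangle|^2\right\rangle dt\ } \tag{15}
$$

For two components,

$$
F=\frac1{12T}\int_0^T|A_1(t)-A_2(t)|^2\,dt\le\frac13. \tag{16}
$$

We draw three consequences for $\alpha_1>0>\alpha_2$ and $E_1,E_2>E_C$.

*Equal energies.* For $\theta<t<\pi-\theta$ only one packet has crossed, so $|A_1-A_2|\ge1-\sqrt P$. Hence $F\ge(\pi-2\theta)(1-\sqrt P)^2/(12T)$ for $T\ge\pi$. Reference [4] associated the residual fragility at $\Delta E=0$ with the revivals near the steps. A residue survives even when those time windows have shrunk to zero.

*The apparent exponential.* For weak passages, with $\gamma_rT$ bounded,

$$
F=\frac1{12T}\int_0^T\left[J_0(\gamma_1t/\pi)-J_0(\gamma_2t/\pi)\right]^2dt+O(\gamma_1+\gamma_2). \tag{17}
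$$

Expanding the integral term for small $\gamma_rT$, with $\gamma^2\simeq2\pi\kappa$, gives

$$
\frac{V^4T^4\,f(y)}{1920\pi^2E_C(\bar E-E_C)},\qquad f(y)=\frac1{1-y^2}-\frac1{\sqrt{1-y^2}},\qquad y=\frac{\Delta E}{2(\bar E-E_C)}. \tag{18}
$$

This dependence is algebraic and starts as $(\Delta E)^2$. However, $\ln f$ has a broad inflection: its slopes at $y=0.4,\,0.5,\,0.6,\,0.7$ are $6.2,\,5.6,\,5.6,\,6.2$. A logarithmic plot is nearly straight there. For $\bar E=150$ and $E_C=25$, this range begins at $\Delta E=100$, as does the fit in Ref. [4].

The same happens at the observation time $T=20$ used there. With $V=2$, tabulated values of $J_0$ and a four-interval Simpson rule give

| $\Delta E$ | 100 | 150 | 200 |
|---|---|---|---|
| Integral term of Eq. (17) | $1.6\times10^{-3}$ | $4.6\times10^{-3}$ | $1.3\times10^{-2}$ |

Each step multiplies the value by about $2.8$, which mimics an exponential. Two of these round separations are resonant, but the expression is continuous and takes nearly the same values at neighboring nonresonant ones.

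*Reversal at long times.* For $\Delta E\ne0$, Appendix B shows that

$$
F=\frac{\cot\gamma_1+\cot\gamma_2}{12}\,\frac{\ln T}T+O(1/T). \tag{19}
$$

It also shows that $\cot\gamma$ is a strictly concave function of $E$ wherever $P\ge e^{-3}\approx0.05$. In that range, the coefficient in Eq. (19) strictly decreases with $\Delta E$ at fixed $\bar E$.

Take, then, two nonresonant cats in this range with the same mean energy and different nonzero separations. For every sufficiently large $T$, and all $\ell$ large enough for that $T$, the cat with the larger separation is strictly less fragile. Moreover, the limiting ratio $\bar M_{cat}/\bar M_{inc}$ tends to $3/4$ as $T\to\infty$, whatever the nonzero separation.

## VI. Conclusions

Equations (6), (7) and (15) replace the fitted law of Ref. [4] with a derived one. The energy separation matters through the difference it produces between the components' echo amplitudes. That difference imitates an exponential over a limited range. At long times the amplitudes decorrelate, and the fragility is set by the individual $1/t$ tails.

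The theorem is asymptotic, and its exponents are not optimized. It does not guarantee accuracy at the value $\ell\approx7$ of Ref. [4]. The numbers above are hand evaluations of the limiting formulas and serve only as consistency checks. We have not treated unequal well depths, resonant energies or the shape of the revivals.

## Appendix A: Proof of the theorem

### 1. Dressed packets

Let $N=(x^2+p^2-1)/2$ and $\|\chi\|_j=\|(1+N)^{j/2}\chi\|$. Let $W$ translate $x$ by $\sqrt{2E}-\ell$. For a Schwartz profile $\chi$ and $E>E_C$, define

$$
\xi_\chi(s)=e^{-i\kappa\Lambda(s)}\,e^{-iH_+s}W\chi\otimes|+\rangle. \tag{A1}
$$

This vector is $2\pi$-periodic in $s$. Since $H_+$ is quadratic, it equals, up to a phase, the profile $e^{-iNs}\chi$ displaced to the phase-space point $(X(s),X'(s))$.

We surround each crossing by a time window of half-width $\tau=\ell^{-3/4}$, so that

$$
(\ell\tau)^{-1}=\ell^2\tau^3=\ell^{-1/4}.
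$$

The sign $\approx$ will mean equality up to $O(\ell^{-1/4}\|\chi\|_2)$ in norm.

### 2. Between crossings

We claim that

$$
e^{-iH(s'-s)}\xi_\chi(s)\approx\xi_\chi(s') \tag{A2}
$$

if $s$ and $s'$ lie on one arc, at least $\tau$ from its ends.

Write $\psi=e^{-iH_+s}W\chi$, $\varphi=\kappa\Lambda$ and $\tilde x=x-X$. Consider the spinor

$$
\Psi=e^{-i\varphi}\begin{pmatrix}\psi\\ B\psi\end{pmatrix},\qquad B=\frac V{2\ell X}\left(1-\frac{\tilde x}X\right).
$$

Using $H_-=H_+-2\ell x$ and $\varphi'=V^2/(2\ell X)$, we find exactly

$$
(H-i\partial_s)\Psi=e^{-i\varphi}\begin{pmatrix}-\dfrac{V^2\tilde x}{2\ell X^2}\,\psi\\[3mm]
\left[\dfrac{V\tilde x^2}{X^2}+\dfrac{iVp}{2\ell X^2}-\dfrac{iVX'\tilde x}{\ell X^3}-\varphi'B\right]\psi\end{pmatrix}.
$$

Here $\|\tilde x^j\psi\|\le C\|\chi\|_2$ for $j\le2$, and $\|p\psi\|\le C\ell\|\chi\|_2$. Both $V$ and $X'$ are $O(\ell)$. At distance $b\ge\tau$ from the nearest crossing, $|X|\ge c\ell b$, which exceeds one for large $\ell$.

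The residual therefore has norm at most $C\|\chi\|_2\,\ell/X^2$, and its integral is $O(\|\chi\|_2/(\ell\tau))$. The same bound holds for $\|B\psi\|$ at both endpoints. Duhamel's formula gives Eq. (A2).

If $E<E_C$, take for $\varphi$ any primitive of $V^2/(2\ell X)$. Then $|X|\ge c\ell$ at all times, and the same argument gives the error $O(T/\ell)$ on $[0,T]$.

### 3. Through a crossing

We claim that there is a real $\Omega$, independent of $\chi$, such that $Z=e^{i\Omega}e^{ix^2\cot\theta}$ satisfies

$$
e^{-2iH\tau}\xi_\chi(\pm\theta-\tau)\approx\sqrt P\,\xi_\chi(\pm\theta+\tau)\pm\sqrt{1-P}\,R\,\xi_{Z^{\pm1}\chi}(\mp\theta+\tau). \tag{A3}
$$

*Linearization.* Work at the crossing point $(0,p_*)$ and put $\tilde p=p-p_*$. Then

$$
H=h_V+\tfrac12(x^2+\tilde p^2),\qquad h_V=E-\tfrac12+p_*\tilde p+\ell x\sigma_z+V\sigma_x.
$$

For $\psi_t=e^{-ih_Vt}\psi$, the Heisenberg equations $\dot x=p_*$ and $\dot{\tilde p}=-\ell\sigma_z$ give

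$$
\|x^j\psi_t\|=\|(x+p_*t)^j\psi\|,\qquad
\|\tilde p^j\psi_t\|\le\|\tilde p^j\psi\|+j\ell\left|\int_0^t\|\tilde p^{j-1}\psi_{t'}\|\,dt'\right|.
$$

Start from $e^{ip_*x}\chi\otimes|\sigma\rangle$ and evolve with $h_V$ or $h_0$ for a total time $O(\tau)$. These bounds keep $\|(x^2+\tilde p^2)\psi_t\|$ below $C(\ell\tau)^2\|\chi\|_2$. Let $H^0$ denote $H$ at $V=0$. Applying Duhamel's formula to each of the three factors gives, on this state,

$$
S\equiv e^{iH^0\tau}e^{-2iH\tau}e^{iH^0\tau}\approx e^{ih_0\tau}e^{-2ih_V\tau}e^{ih_0\tau}. \tag{A4}
$$

*Solution of the linear problem.* The right side of Eq. (A4) is the propagator from $-\tau$ to $\tau$ generated by

$$
e^{ih_0t}V\sigma_xe^{-ih_0t}=V\left[e^{i(z^2/2-x^2\cot\theta)}|+\rangle\langle-|+\text{h.c.}\right],\qquad z=\sqrt{2\ell p_*}\left(t+\frac x{p_*}\right).
$$

For each $x$ this is an LZ problem. We use its standard solution [6,13], which follows from the asymptotics of the parabolic cylinder function $D_{-i\kappa}$. For the generator $\sqrt\kappa\,(e^{iz^2/2}|+\rangle\langle-|+\text{h.c.})$, the propagator from $z_1\le-1$ to $z_2\ge1$ is

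$$
z_2^{-i\kappa\sigma_z}\begin{pmatrix}\sqrt P&-\sqrt{1-P}\,e^{-i\mu}\\ \sqrt{1-P}\,e^{i\mu}&\sqrt P\end{pmatrix}|z_1|^{i\kappa\sigma_z}+O\left(|z_1|^{-1}+z_2^{-1}\right),
$$

where $\mu$ is real and depends only on $\kappa$.

For $|x|\le p_*\tau/2$ we replace $|z_{1,2}|$ by $\sqrt{2\ell p_*}\,\tau$, with total error $O((1+|x|)/(\ell\tau))$. For larger $|x|$ this error bound is automatic, because the matrices being compared are unitary. With $\rho=\tau/(2\sin\theta)$, we obtain

$$
S\approx\rho^{-i\kappa\sigma_z}\begin{pmatrix}\sqrt P&-\sqrt{1-P}\,Y^{-1}\\ \sqrt{1-P}\,Y&\sqrt P\end{pmatrix}\rho^{i\kappa\sigma_z},\qquad Y=e^{i\mu'+ix^2\cot\theta}, \tag{A5}
$$

where $\mu'$ is a real constant.

*Matching.* The two dressed packets that reach $(0,p_*)$ at $t=0$ are

$$
\xi_\chi(t-\theta)=e^{-i\kappa\Lambda(t-\theta)}e^{-iH^0t}\,e^{ip_*x}G_+\chi\otimes|+\rangle,
$$

$$
R\,\xi_\chi(t+\theta)=e^{-i\kappa\Lambda(t+\theta)}e^{-iH^0t}\,e^{ip_*x}G_-\chi\otimes|-\rangle.
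$$

Up to constant phases, $G_+=e^{i\theta N}$ and $G_-=e^{i(\pi-\theta)N}$. At $|t|=\tau$ we have $\Lambda(t\mp\theta)=\pm\ln\rho+O(\tau)$, so the dressing absorbs the powers of $\rho$ in Eq. (A5).

Set $Z=-G_+^{-1}Y^{-1}G_-$. The first column of Eq. (A5) gives Eq. (A3) with the lower signs. The second column, after applying $R$, gives it with the upper signs.

It remains to identify $Z$. On phase space, $e^{-isN}$ acts as $(x,p)\mapsto(x\cos s+p\sin s,\ p\cos s-x\sin s)$, and $Y^{-1}$ acts as $(x,p)\mapsto(x,\ p-2x\cot\theta)$. Composing the rotation with $s=\theta-\pi$, this shear, and the rotation with $s=\theta$ gives $(x,p)\mapsto(x,\ p+2x\cot\theta)$. Hence $Z$ equals $e^{ix^2\cot\theta}$ up to a phase.

### 4. Time evolution and LE

Let $\chi_0$ be the ground state of $N$, and define the branches

$$
\Xi_k(t)=R^k\,\xi_{Z^k\chi_0}(t+\eta-2k\theta),\qquad k\in\mathbb Z.
$$

The initial state is $e^{i\kappa\Lambda(\eta)}\Xi_0(0)$. The explicit form of $Z$ gives $\|Z^k\chi_0\|_j=O(1+|k|^j)$ for $j=1,2$.

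Branches $k$ and $k+1$ reach a crossing together when $t+\eta=(2k+1)\theta$ (mod $2\pi$). By Eq. (A3), their coefficients then change as

$$
\begin{pmatrix}c_k\\c_{k+1}\end{pmatrix}\mapsto\begin{pmatrix}\sqrt P&-\sqrt{1-P}\\ \sqrt{1-P}&\sqrt P\end{pmatrix}\begin{pmatrix}c_k\\c_{k+1}\end{pmatrix},\qquad c_k(0)=\delta_{k,0}. \tag{A6}
$$

To add up the errors, read Eqs. (A2) and (A3) as linear relations among the vectors $e^{iHt}\Xi_k(t)$. Substitute them into $\Xi_0(0)$ in the chronological order of the crossings. Each branch carries its own time argument, so overlapping windows of different pairs cause no difficulty.

The rotations (A6) keep $|c_k|\le1$. Every arc lasts at least $2\theta$, so only branches with $|k|\le1+T/(2\theta)$ are populated. There are thus $O(T^2)$ substitutions, each with error $O(T^2\ell^{-1/4})$. Outside the windows of these branches,

$$
e^{-iHt}|\alpha,+\rangle=e^{i\kappa\Lambda(\eta)}\sum_kc_k(t)\,\Xi_k(t)+O(T^4\ell^{-1/4}). \tag{A7}
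$$

Now take $\alpha=\alpha_r$ and project on $e^{-iH_+t}|\alpha_{r'}\rangle\otimes|\sigma\rangle$. The term with $k=0$, $r'=r$ and $\sigma=+$ gives Eq. (6), with $c_0(t)$ in place of $u_{n(t)}$.

For the other terms, consider normalized packets $\psi,\psi'$ with profiles $\chi,\chi'$, whose centers are a distance $b$ apart. Let $Q$ be the quadrature along the line joining the centers, with values $q$ and $q'$ there. Then

$$
b\,|\langle\psi'|\psi\rangle|\le\|(Q-q)\psi\|+\|(Q-q')\psi'\|\le C\left(\|\chi\|_1+\|\chi'\|_1\right).
$$

For even $k$, the distance is $\sqrt2\,|\alpha_re^{2ik\theta_r}-\alpha_{r'}|\ge\sqrt2D$. These terms sum to $O(T^2/D)$.

For odd $k$, the distance is $|2\ell-\zeta e^{-it}|$, with $\zeta=\sqrt2(\alpha_re^{2ik\theta_r}+\alpha_{r'})$. This is at least $2\ell\sin\tau$ unless $t$ is within $\tau$ of $\arg\zeta$ (mod $2\pi$). Outside these further windows, the odd terms sum to $O(T^2\ell^{-1/4})$.

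In total we have excluded $O(T^2)$ windows of width $2\tau$. For $E_r<E_C$ there is only the branch $k=0$, and the same overlap bound applies. Equation (9) follows once we show that $c_0(t)=u_{n(t)}$.

### 5. The return amplitude

Expand Eq. (A6) over histories. A transmission has weight $\sqrt P$ and leads to an arc of the other type. A spin flip repeats the type of arc just completed. After a short arc it raises $k$ and has weight $\sqrt{1-P}$. After a long arc it lowers $k$ and has weight $-\sqrt{1-P}$.

A history ends at $k=0$ exactly when it has the same number $j$ of flips of each kind. Its total delay is then $2\theta j+(2\pi-2\theta)j=2\pi j$. Such a history is therefore on its last arc at time $t$ exactly when it contains $n-2j$ transmissions, where $n=n(t)$.

These transmissions separate $n-2j+1$ runs of alternating type. There are $\lfloor n/2\rfloor-j+1$ runs of one type and $\lfloor(n-1)/2\rfloor-j+1$ of the other. Distributing $j$ flips among the runs of each type gives, for $n\ge1$,

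$$
c_0=\sum_j\binom{\lfloor n/2\rfloor}j\binom{\lfloor(n-1)/2\rfloor}j(P-1)^jP^{\,n/2-j}. \tag{A8}
$$

The Jacobi polynomials satisfy [14]

$$
\mathsf P_m^{(0,\beta)}(2P-1)=\sum_j\binom mj\binom{m+\beta}j(P-1)^jP^{m-j},
$$

with $\mathsf P_m^{(0,0)}=L_m$ and $(1+z)\mathsf P_{m-1}^{(0,1)}(z)=L_m(z)+L_{m-1}(z)$. Hence Eq. (A8) is Eq. (7), and the theorem is proved. ∎

## Appendix B: Limiting forms

### 1. Weak passages

Since $2P-1=\cos2\gamma$, Laplace's integral [14] reads

$$
L_m(2P-1)=\frac1\pi\int_0^\pi(\cos2\gamma+i\sin2\gamma\cos\beta)^m\,d\beta.
$$

The base has modulus at most one and differs from $e^{2i\gamma\cos\beta}$ by $O(\gamma^2)$. Therefore $L_m=J_0(2m\gamma)+O(m\gamma^2)$. Together with $n(t)=t/\pi+O(1)$, this gives Eq. (11).

The function $\Lambda$ is periodic and integrable, and $\kappa=O(\gamma^2)$. The phases in Eq. (6) thus change the time average in Eq. (16) by only $O(\gamma_1^2+\gamma_2^2)$. This gives Eq. (17).

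### 2. Long times

For fixed $0<\vartheta<\pi$, Theorem 8.21.2 of Ref. [14] states that

$$
L_m(\cos\vartheta)=\sqrt{\frac2{\pi m\sin\vartheta}}\,\cos\left[\left(m+\tfrac12\right)\vartheta-\frac\pi4\right]+O(m^{-3/2}).
$$

Inserting $\vartheta=2\gamma$ into Eq. (7) gives Eq. (13) for both parities of $n$.

Write $t=2\pi m+t'$ with $0\le t'<2\pi$. Then $n(t)=2m+n(t')$, and the phase factor in Eq. (6) depends only on $t'$. By Eq. (13), $|A|^2$ is the sum of $\cot\gamma/(2\pi m)$, terms proportional to $e^{\pm4im\gamma}/m$, and a remainder $O(m^{-2})$. The last two contributions have bounded sums over $m$. Hence

$$
\int_0^T|A|^2\,dt=\cot\gamma\,\ln T+O(1).
$$

The leading terms of $A_1A_2^*$ are proportional to $e^{2im(\pm\gamma_1\pm\gamma_2)}/m$. Their sums are bounded when $\gamma_1\ne\gamma_2$, because both angles lie in $(0,\pi/2)$. Equations (16) and (14) then give Eq. (19) and the ratio $3/4$.

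Finally, put $w=2\pi\kappa=a/\sqrt{E-E_C}$, where $a$ does not depend on $E$. Then $\cot\gamma=(e^w-1)^{-1/2}$ and

$$
\frac{d\cot\gamma}{dE}=\frac{w^3e^w}{4a^2(e^w-1)^{3/2}}.
$$

The logarithmic derivative of the right side with respect to $w$ is

$$
\frac3w-\frac12-\frac3{2(e^w-1)}>\frac3{2w}-\frac12\ge0\qquad(w\le3).
$$

Since $w$ decreases with $E$, $\cot\gamma$ is strictly concave in $E$ for $P=e^{-w}\ge e^{-3}$.
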